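\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\V}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Irr}{\operatorname{Irr}}

\begin{document}
\title[Fences and annihilators in symmetry breaking]{Where can a branching multiplicity change, and when must it vanish? Fences and annihilators}
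\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetry breaking for real forms of $(GL(n,\C),GL(n-1,\C))$ and $(SO(n,\C),SO(n-1,\C))$. We prove an exact formula for its behavior under translation, valid at the \emph{fences} of Kobayashi and Speh as well as away from them. It yields a stability theorem in which the infinitesimal characters are arbitrary, both representations may be translated, also onto walls, and $\Hom$ may be replaced by any $\Ext^q$.

For the general linear groups we obtain the optimal bound on the annihilators of two representations related by a non-zero symmetry breaking operator. The bound is an explicit pair of primitive ideals, and it is attained for every pair of infinitesimal characters. As an application, we determine the multiplicity for all pairs of irreducible spherical representations of $GL(n,\C)$ and $GL(n-1,\C)$.
\end{abstract}
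\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Weyl's branching law, an irreducible representation of $U(n-1)$ occurs in an irreducible representation of $U(n)$ exactly when the entries of their infinitesimal characters alternate. For non-compact groups the infinitesimal characters no longer decide the question. This article examines how much they still control.

For a real reductive group $G$, let $\Irr(G)$ be the set of irreducible Casselman--Wallach representations. Given representations $\Pi$ of $G$ and $\pi$ of a reductive subgroup $G'$, a \emph{symmetry breaking operator} is a continuous $G'$-map $\Pi\to\pi$. The \emph{multiplicity} is
\[
[\Pi:\pi]=\dim\Hom_{G'}(\Pi|_{G'},\pi).
\]
We write $\lambda$ and $\nu$ for the infinitesimal characters of $\Pi$ and $\pi$.

For real forms of $(GL(n,\C),GL(n-1,\C))$, Kobayashi and Speh proved two general results on irreducible $\Pi$ with non-singular $\lambda$. Their stability theorem \cite[Thm.~2.5]{KS} says that translating $\Pi$ preserves the multiplicity as long as the interleaving pattern of $(\lambda,\nu)$ is kept, that is, as long as no wall and no \emph{fence} $\lambda_i=\nu_j$ is met. Their vanishing theorem \cite[Thm.~2.9]{KS} restricts the $\tau$-invariant of $\Pi$ when $[\Pi:\pi]\neq0$. Both rest on results of Harris, Kobayashi and Speh \cite{HKS}, which assume that the center of the enveloping algebra acts semisimply on $\Pi\otimes\C^n$. Kobayashi \cite[Thm.~3.1]{Kob} has since proved stability for orthogonal pairs, with $\pi$ fixed, $\lambda$ non-singular, and a base point away from the fences. He also announces refinements in the general linear case.

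In Section~\ref{sec:tr} we prove a formula that compares a translation of $\Pi$ with a translation of $\pi$ (Theorem~\ref{thm:formula}). It needs no regularity or semisimplicity, and it remains valid when a fence is crossed. From it we deduce the stability theorem for arbitrary infinitesimal characters, in both variables and in all $\Ext$ degrees (Theorem~\ref{thm:stable}). General linear and special orthogonal pairs are treated together.

In Section~\ref{sec:van} we attach to each $(\lambda,\nu)\in\C^n\times\C^{n-1}$ two explicit primitive ideals and prove that
\[
[\Pi:\pi]\ne0\quad\Longrightarrow\quad \Ann\Pi\subset I(\lambda,\nu),\quad \Ann\pi\subset J(\lambda,\nu).
\]
Both inclusions are equalities for some irreducible pair of multiplicity one for $GL(n,\R)\supset GL(n-1,\R)$ (Theorem~\ref{thm:van}). The proof crosses fences repeatedly. The result is strictly stronger than the criterion by $\tau$-invariants. It is of a different nature from the theorem of Gourevitch and Sayag \cite{GS}, which compares the associated varieties of the two annihilators with each other and does not involve $\lambda$ or $\nu$.

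In Section~\ref{sec:sph} we extend Weyl's law to all pairs of irreducible spherical representations of $GL(n,\C)$ and $GL(n-1,\C)$ (Theorem~\ref{thm:sph}). For representations of Arthur type the multiplicity was known from the non-tempered Gan--Gross--Prasad conjecture, settled by Boisseau and by C.~Chen and R.~Chen; the latter prove the necessary condition for all unitary representations \cite{CC}. We do not assume unitarity.

In Section~\ref{sec:ex} we show that a multiplicity jumps at every fence, give examples, and indicate what remains open.

\medskip
\noindent\textbf{Notation:} $\mathbb N=\{0,1,2,\dots\}$. Lie algebras are complex. For $z,w\in\C$, the inequality $z\ge w$ means that $z-w$ is a non-negative real number.

\section{Symmetry Breaking Under Arbitrary Translations}\label{sec:tr}

\subsection{The Setting}

Let $(G_\C,G'_\C)$ be $(GL(n,\C),GL(n-1,\C))$ with $n\ge2$, or $(SO(n,\C),SO(n-1,\C))$ with $n\ge3$. Let $\g\supset\g'$ be the Lie algebras and $G\supset G'$ real forms. A \emph{module} is an object of one of three categories: smooth Fr\'echet representations of $G$, $(\g,K)$-modules, or $\g$-modules. We use the corresponding category for $G'$. Finite length is not assumed.

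For smooth representations we also allow $G=GL(n,\C)$, viewed as a real group. Then $\g$ is one of the two copies of $\mathfrak{gl}_n$ in its complexified Lie algebra, and rational representations of $G_\C$ are taken holomorphic or antiholomorphic accordingly.

Let $H(\Pi,\pi)$ denote $\Hom(\Pi|_{G'},\pi)$, or $\Ext^q(\Pi|_{G'},\pi)$ for a fixed $q$, in the category for $G'$. In the smooth category, $\Ext$ is defined by relatively injective resolutions. Besides bilinearity, we use only the following properties, where $Y$ is a finite-dimensional rational representation of $G'_\C$.
\begin{enumerate}
\item[(H1)] $H(A\otimes Y,B)\simeq H(A,B\otimes Y^\vee)$, naturally in $A$ and $B$.
\item[(H2)] If $Y\subset U(\g')$, the action maps $A\otimes Y\to A$ and $B\to B\otimes Y^\vee$ induce the same map on $H(A,B)$ under (H1). In particular, the center $\ZZ(\g')$ of $U(\g')$ acts on $H(A,B)$ in the same way through $A$ and through $B$.
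\end{enumerate}
These are clear for $\Hom$. They pass to $\Ext^q$ because tensoring with $Y^\vee$ preserves (relatively) injective resolutions.

Infinitesimal characters are normalized so that the trivial module has character $\rho$. Let $\m_\lambda\subset\ZZ(\g)$ be the maximal ideal attached to $\lambda$. \emph{Throughout this section, $\Pi$ is killed by a power of $\m_\lambda$ and $\pi$ by a power of $\m_\nu$.} We shall use that multiplication gives an isomorphism \cite{Kn}
\begin{equation}\label{eq:knop}
\ZZ(\g)\otimes\ZZ(\g')\simeq U(\g)^{G'_\C}.
\end{equation}
Let $\m$ be the maximal ideal of this algebra generated by $\m_\lambda$ and $\m_\nu$.

\subsection{A Formula Valid at the Fences}

Let $V$ be $\C^n$ or its dual, and write $V=V'\oplus\C$ as a $G'_\C$-module. Normalize the invariant form on $\g$, a multiple of the trace form, so that the non-zero weights of $V$ have length one. Let $C$ and $C'$ be the Casimir elements of $\g$ and $\g'$, and put
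\[
x=\tfrac12\,(C_{\Pi\otimes V}-C_\Pi\otimes1-1)\in\operatorname{End}(\Pi\otimes V).
\]
Let $S(\lambda,V)$ be the multiset of the numbers $\langle\lambda,f\rangle$, for the non-zero weights $f$ of $V$, together with $-\frac12$ if $0$ is a weight of $V$. By Kostant's theorem \cite{Kos}, $\Pi\otimes V$ is a sum of primary components with infinitesimal characters $\lambda+f$, where $f$ is a weight of $V$. Hence $x$ satisfies a polynomial equation with roots in $S(\lambda,V)$.

For $a\in\C$, let $\Theta_a\Pi$ be the generalized $a$-eigenspace of $x$, and let $m(a)$ be the multiplicity of $a$ in $S(\lambda,V)$. Define $x_\pi$, $\Theta'_b\pi$ and $m'(b)$ in the same way from $\pi\otimes(V')^\vee$.

\begin{theorem}[Fence Formula]\label{thm:formula}
Let $a+b=-\frac12$ and $k=m(a)-m'(b)$. There are isomorphisms, natural in $\Pi$ and $\pi$,
\begin{align*}
H(\Theta_a\Pi,\pi)&\simeq H(\Pi,\Theta'_b\pi)\oplus H(\Pi,\pi)^{\oplus k}&&\text{if }k\ge0,\\
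H(\Pi,\Theta'_b\pi)&\simeq H(\Theta_a\Pi,\pi)\oplus H(\Pi,\pi)^{\oplus(-k)}&&\text{if }k\le0.
\end{align*}
\end{theorem}

\begin{remark}
For $GL(n)$ and $V=\C^n$, the functor $\Theta_a$ raises an entry of $\lambda$ from $a$ to $a+1$, the functor $\Theta'_b$ lowers an entry of $\nu$ from $a+\frac12$ to $a-\frac12$, and
\[
k=\#\{i:\lambda_i=a\}-\#\{j:\nu_j=a+\tfrac12\}.
\]
A fence is crossed when both counts are positive. This case is excluded in \cite[Thms.~2.1 and 2.2]{KS}. The form of the theorem, and the use of a generating function in its proof, are modeled on the commutation relations in categorical actions; compare \cite{BSW}.
\end{remark}

Let $e$ be the projection of $\Pi\otimes V$ onto $\Pi\otimes\C$, and put $x'=(1-e)x(1-e)$. These $G'$-maps act on $W:=H(\Pi\otimes V,\pi)$, and we keep their names. We have
\[
eW=H(\Pi,\pi),\qquad W':=(1-e)W\simeq H(\Pi,\pi\otimes(V')^\vee).
\]
In terms of dual bases of $\g$, we have $x=\sum X_s\otimes X^s+\frac12(C_V-1)$. An element of $\g$ orthogonal to $\g'$ has zero $V'\to V'$ block, and the scalars $C_V$ and $C'_{V'}$ satisfy $C_V=C'_{V'}+1$. Therefore $x'=\frac12(C'_{\Pi\otimes V'}-C'_\Pi\otimes1)$ on $\Pi\otimes V'$. By (H1) and (H2),
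\begin{equation}\label{eq:xprime}
x'=\tfrac12\,(C'_\pi\otimes1-C'_{\pi\otimes(V')^\vee})=-x_\pi-\tfrac12\qquad\text{on }W'.
\end{equation}
Thus the generalized $a$-eigenspaces of $x$ on $W$ and of $x'$ on $W'$ are
\begin{equation}\label{eq:Wa}
W_a=H(\Theta_a\Pi,\pi),\qquad W'_a\simeq H(\Pi,\Theta'_b\pi).
\end{equation}

On $\Pi\otimes\C=\Pi$, the operator $ex^ie$ is given by an element $c_i\in U(\g)^{G'_\C}$ independent of $\Pi$. Let $\gamma_i\in\C$ be its class modulo $\m$. Identities of the next type are classical (see \cite{Mo}); compare also the universal scalar identities of \cite{HKS,Kob}.

\begin{lemma}\label{lem:res}
We have
\[
\sum_{i\ge0}\gamma_iu^{-i-1}=\Phi(u):=\frac{\prod_{t\in S(\nu,(V')^\vee)}(u+t+\frac12)}{\prod_{t\in S(\lambda,V)}(u-t)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:knop}, the coefficients on both sides are polynomials in $(\lambda,\nu)$. We may therefore take $H=\Hom_{\g'}$ and $\Pi$, $\pi$ irreducible and finite-dimensional, with the classical interlacing inequalities satisfied by a large margin; such parameters are Zariski dense. Then $\Pi\otimes V$ has one irreducible summand for each weight of $V$, and each summand contains $\pi$ once. Likewise $\pi\otimes(V')^\vee$ has one summand for each weight of $(V')^\vee$, and each occurs once in $\Pi$. By \eqref{eq:xprime}, $\Phi(u)=\det(u-x'|_{W'})/\det(u-x|_W)$. Since $\dim eW=1$, Cramer's rule gives $e(u-x)^{-1}e=\Phi(u)e$.
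\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $P\colon W\to W_a$ be the spectral projection, and let $P'\colon W\to W'_a$ be $1-e$ followed by the spectral projection. According as $k\ge0$ or $k\le0$, consider the natural map
\begin{align*}
W'_a\oplus(eW)^{k}&\to W_a,&(w,(w_i))&\mapsto P\Bigl(w+\sum_{0\le i<k}x^iw_i\Bigr),\\
W_a\oplus(eW)^{-k}&\to W'_a,&(w,(w_i))&\mapsto P'\Bigl(w+\sum_{0\le i<-k}(x')^i(1-e)xw_i\Bigr).
\end{align*}
By \eqref{eq:Wa}, it suffices to show that this map is bijective. It is defined for every $(x,e)$-stable subquotient of $W$, and its source and target are exact functors of the subquotient. By the five lemma, we may pass to the graded pieces of any finite $(x,e)$-stable filtration. We do so twice.

First, $\ZZ(\g)\otimes\ZZ(\g')$ acts on $W$ through $\Pi$ and $\pi$. This action commutes with $x$ and $e$, and $\m$ acts nilpotently. Passing to the pieces $\m^jW/\m^{j+1}W$ and using (H2), we may assume that $ex^ie=\gamma_ie$ for all $i$.

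Second, consider the $(x,e)$-stable subspaces
\[
W_1=\C[x]\,eW,\qquad W_2=\{w\in W_1:ex^iw=0\text{ for all }i\ge0\}.
\]
On $W/W_1$ and on $W_2$ we have $e=0$ and $x=x'$, so our map is the identity. To describe $W_1/W_2$, write $\Phi=p/q$ with $p,q$ monic and coprime. For a polynomial $g$, let $\langle g\rangle$ be the coefficient of $u^{-1}$ in $g\Phi$. By Lemma~\ref{lem:res}, $eg(x)e=\langle g\rangle e$. Moreover, $\langle u^ig\rangle=0$ for all $i\ge0$ if and only if $q$ divides $g$. Hence
\[
W_1/W_2\simeq\C[u]/(q)\otimes eW,
\]
where $x$ multiplies by $u$ and $e(g\otimes w)=\langle g\rangle\otimes w$.

We are reduced to $W=\C[u]/(q)$ with $eW=\C\cdot1$. By Cramer's rule, $x'$ has characteristic polynomial $p$ on $W'$. The vector $1$ is cyclic for $x$. The vector $v=(1-e)x\cdot1$ is cyclic for $x'$, because the span of $1$ and the $(x')^iv$ is $x$-stable. Now $k$ is the order of the pole of $\Phi$ at $a$. If $k\ge0$, then $W'_a=0$ and $W_a$ has the basis $Px^i\cdot1$, $0\le i<k$. If $k\le0$, then $W_a=0$ and $W'_a$ has the basis $P'(x')^iv$, $0\le i<-k$. In both cases our map is bijective.
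\end{proof}

\subsection{Stability Without Regularity Assumptions}

The \emph{coordinates} $z_p$ of $(\lambda,\nu)$ are the numbers $\lambda_i$, $\nu_j$ in the general linear case, and $\pm\lambda_i$, $\pm\nu_j$ in the orthogonal case. They are of two \emph{kinds}, according as they come from $\lambda$ or from $\nu$. Two coordinates are \emph{linked} if they are of the same kind and their difference lies in $\Z$, or of different kinds and their difference lies in $\Z+\frac12$. This is an equivalence relation, and we call its classes \emph{linkage classes}.

If $\mu-\lambda$ has integer entries, let $\phi_\lambda^\mu\Pi$ be the $\mu$-primary component of $\Pi\otimes Y$, where $Y$ is irreducible with extremal weight $\mu-\lambda$. We use the same notation for $G'$.

\begin{theorem}[Stability]\label{thm:stable}
Suppose that $\mu-\lambda$ and $\kappa-\nu$ have integer entries. Let $z_p$ and $\tilde z_p$ be the coordinates of $(\lambda,\nu)$ and $(\mu,\kappa)$. Assume that, for all linked coordinates,
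\begin{equation}\label{eq:order}
z_p\ge z_q\quad\Longrightarrow\quad\tilde z_p\ge\tilde z_q.
\end{equation}
Then $\dim H(\phi_\lambda^\mu\Pi,\phi_\nu^\kappa\pi)=\dim H(\Pi,\pi)$.
\end{theorem}

\begin{remark}
(1) Taking $H=\Hom$, $\kappa=\nu$, and $\lambda,\mu$ non-singular recovers \cite[Thm.~2.5]{KS} and, for $SO(p,q)$, \cite[Thm.~3.1]{Kob}.

(2) Condition \eqref{eq:order} lets coordinates of the same kind merge. Thus the multiplicity is preserved on the walls, where \cite{KS} gives only an inequality. It imposes nothing on coordinates that are not linked, which accounts for the jumping of fences in \cite[\S7.4]{KS}.

(3) An analogous constancy is known for weight multiplicities of Gelfand--Tsetlin modules; see \cite{SW}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We recall two facts. Let $M(\beta)$ be the Verma module of highest weight $\beta-\rho$. If $\langle\mu,\alpha^\vee\rangle\ge0$ for each root $\alpha$ with $\langle\lambda,\alpha^\vee\rangle\in\mathbb N$, then $\phi_\lambda^\mu M(w\lambda)\simeq M(w\mu)$ for all $w$ in the Weyl group \cite[\S\S7.5--7.6]{Hu}. This hypothesis follows from \eqref{eq:order}, since every coroot is a difference of two non-zero weights of $\C^n$. Next, projective functors (direct summands of tensoring with a finite-dimensional module) that agree on the classes of Verma modules are isomorphic \cite[\S3]{BG}. On modules killed by a fixed power of $\m_\lambda$, such an isomorphism is given by a $G_\C$-invariant element of some $U(\g)\otimes\Hom(Y_1,Y_2)$. It is therefore valid in each of our categories.

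We argue by induction on $\sum|\tilde z_p-z_p|$. We may assume that $\tilde z_p>z_p$ for some $p$. This is automatic in the orthogonal case, and in the general linear case the opposite situation is treated by exchanging $\C^n$ and its dual. Within one linkage class, choose such a $p$ with $c=z_p$ maximal. Let $X$ be the set of coordinates of the same kind that equal $c$, and let $m=\#X$. By \eqref{eq:order}, $\tilde z$ is constant on $X$. By \eqref{eq:order} and maximality, every linked $z_q>c$ satisfies
\[
c+1\le\tilde z_p\le\tilde z_q\le z_q.
\]
Hence no coordinate of the other kind equals $c+\frac12$, and a linked $z_q=c+1$ has $\tilde z_q=\tilde z_p=c+1$. In the orthogonal case, comparing $z_p$ with the coordinate $-z_p$ shows that $c\ne0,-\frac12$, and that $\tilde z_p=0$ if $c=-1$.

Raise all coordinates in $X$ by one; in the orthogonal case this lowers their negatives. This step reverses no inequality between linked coordinates, and the equalities it creates also hold for $\tilde z$. So the new point $z^1$ satisfies \eqref{eq:order} both for $(z,z^1)$ and for $(z^1,\tilde z)$.

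Suppose that $X$ belongs to $\lambda$, so that $z^1=(\lambda^1,\nu)$. Take $V=\C^n$, $a=c$ and $b=-c-\frac12$. Then $m(a)=m$ and $m'(b)=0$; a zero weight could contribute only in the excluded orthogonal cases $c=0,-\frac12$. In particular $\Theta'_b\pi=0$. Each application of $\Theta_c$ produces a module with a single generalized infinitesimal character, in which $c$ occurs once less. Theorem~\ref{thm:formula}, applied $m$ times, gives
\[
H(\Theta_c^m\Pi,\pi)\simeq H(\Pi,\pi)^{\oplus m!}.
\]
Comparing the effects on Verma modules, we find $\Theta_c^m\simeq(\phi_\lambda^{\lambda^1})^{\oplus m!}$ and $\phi_{\lambda^1}^\mu\phi_\lambda^{\lambda^1}\simeq\phi_\lambda^\mu$. Thus $\dim H(\phi_\lambda^{\lambda^1}\Pi,\pi)=\dim H(\Pi,\pi)$, and the induction hypothesis applies. If $X$ belongs to $\nu$, take $V=(\C^n)^\vee$ and $b=c$, and use the second isomorphism of Theorem~\ref{thm:formula} in the same way.
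\end{proof}

\section{A Sharp Vanishing Theorem for $GL(n)\downarrow GL(n-1)$}\label{sec:van}

From now on $(\g,\g')=(\mathfrak{gl}_n,\mathfrak{gl}_{n-1})$. We write $U=U(\g)$, $L(\beta)$ for the simple module of highest weight $\beta-\rho$, and $\V(I)$ for the associated variety of an ideal $I$.

\subsection{Alternating Chains}

\begin{dfn}\label{def:chain}
Let $(\lambda,\nu)\in\C^n\times\C^{n-1}$. In a linkage class, take the smallest coordinate. Then repeatedly take the smallest coordinate that is larger than the last one taken and of the other kind, until there is none. The result is a \emph{chain}. Remove it and repeat until the class is exhausted, counting coordinates with multiplicity.

List all the chains as $C_1,\dots,C_l$, class by class and in order of construction. Let $C_k$ contain $r_k$ coordinates of $\lambda$ and $s_k$ of $\nu$. Let $\lambda^\natural$ be the rearrangement of $\lambda$ whose $k$-th \emph{block} consists of the $\lambda$-coordinates of $C_k$ in decreasing order. Define $\nu^\natural$ likewise, and put
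\[
I(\lambda,\nu)=\Ann L(\lambda^\natural)\subset U(\g),\qquad J(\lambda,\nu)=\Ann L(\nu^\natural)\subset U(\g').
\]
\end{dfn}

Each chain takes the smallest element from every maximal run of remaining coordinates of one kind. Deleting coordinates cannot increase the number of runs of either kind, so $r_k$ and $s_k$ are non-increasing within a class. The procedure is a variant of the soliton decomposition in the box-ball system \cite{TS}.

\begin{theorem}[Sharp Vanishing Theorem]\label{thm:van}
Let $(\lambda,\nu)\in\C^n\times\C^{n-1}$ be arbitrary.
\begin{enumerate}
\item For any $G$, $H$, $\Pi$ and $\pi$ as in Section~\ref{sec:tr}, we have $H(\Pi,\pi)=0$ unless
\[
\Ann\Pi\subset I(\lambda,\nu)\quad\text{and}\quad\Ann\pi\subset J(\lambda,\nu).
\]
\item For $\F=\R$ or $\C$, there are $\Pi\in\Irr(GL(n,\F))$ and $\pi\in\Irr(GL(n-1,\F))$ with
\[
[\Pi:\pi]=1,\qquad\Ann\Pi=I(\lambda,\nu),\qquad\Ann\pi=J(\lambda,\nu).
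\]
For $\F=\C$, these equalities hold for both copies of the Lie algebras.
\item $\V(I(\lambda,\nu))$ is the closure of the nilpotent orbit whose Jordan type is the transpose of the partition with parts $r_k$. Its dimension is $n^2-\sum r_k^2$. The same holds for $J(\lambda,\nu)$, with $n-1$ and $s_k$.
\end{enumerate}
\end{theorem}

We use the following standard facts about ideals of $U$; see \cite{Ja}.
\begin{enumerate}
\item[(A1)] For a projective functor $\Theta$, the inclusion $\Ann M\subset\Ann N$ implies $\Ann\Theta M\subset\Ann\Theta N$. Moreover $\V(\Ann\Theta M)\subset\V(\Ann M)$.
\item[(A2)] If $I$ is prime and $I\subsetneq I'$, then $\dim\V(I')<\dim\V(I)$ \cite{BK}. The annihilator in $U$ of an irreducible representation of $GL(n,\F)$ is prime.
\item[(A3)] There is a unique maximal ideal $I_{\max}(\lambda)\supset\m_\lambda$, and
\[
\dim\V(I_{\max}(\lambda))=n^2-\sum_{X\in\C/\Z}\ \sum_{k\ge1}\ell_{X,k}^2,
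\]
where $\ell_{X,k}$ is the number of values in $X$ that occur at least $k$ times in $\lambda$.
\end{enumerate}
The formula in (A3) is a case of Joseph's classification, recalled for arbitrary $\lambda$ in \cite{Br}. There a primitive ideal corresponds to one column-strict tableau for each $X$, filled with the entries of $\lambda$ in $X$. Its variety has dimension $n^2$ minus the sum of the squared column lengths. That sum is largest when the $k$-th column consists of the values occurring at least $k$ times.

\subsection{The Largest Pair of Annihilators}

We first show that an optimal bound exists. The argument imitates the usual proof that $I_{\max}(\lambda)$ is unique. Let $\hat I$ be the sum of all two-sided ideals $I\subset U$ with $I^{G'_\C}\subset\m$. Let $\hat J$ be the sum of all two-sided ideals $J\subset U(\g')$ with $(JU)^{G'_\C}\subset\m$.

\begin{lemma}\label{lem:hat}
If $H(\Pi,\pi)\ne0$, then $\Ann\Pi\subset\hat I$ and $\Ann\pi\subset\hat J$. There are a $\g$-module $M$ and a $\g'$-module $N$, with infinitesimal characters $\lambda$ and $\nu$, such that $\Ann M=\hat I$, $\Ann N=\hat J$ and $\Hom_{\g'}(M,N)\neq0$.
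\end{lemma}

\begin{proof}
The algebra $U^{G'_\C}$ acts on $H(\Pi,\pi)$ through $\Pi$, and $\m$ acts nilpotently by (H2). So any element acting by zero lies in $\m$. This gives $\Ann\Pi\subset\hat I$.

Put $J=\Ann\pi$. By complete reducibility, an invariant $y\in JU$ is the image of an invariant $\sum y_s\otimes u_s\in Y\otimes U$, where $Y\subset J$ is a finite-dimensional $G'_\C$-submodule. Its action on $\Pi$ is the $G'$-map $v\mapsto\sum u_sv\otimes y_s$, followed by the action map $\Pi\otimes Y\to\Pi$. Since $Y$ kills $\pi$, (H2) shows that $y$ acts by zero on $H(\Pi,\pi)$. Hence $J\subset\hat J$.

By \eqref{eq:knop} and complete reducibility, $\m_\lambda\subset\hat I$, $\m_\nu\subset\hat J$, and $(\hat I+\hat JU)^{G'_\C}\subset\m$. The quotient map from $M=U/\hat I$ to $N=U/(\hat I+\hat JU)$ is therefore a non-zero $\g'$-map. Clearly $\Ann M=\hat I$ and $\Ann N\supset\hat J$. The first assertion gives $\Ann N=\hat J$.
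\end{proof}

Thus part (1) of the theorem will follow from
\begin{equation}\label{eq:goal}
\hat I=I(\lambda,\nu),\qquad\hat J=J(\lambda,\nu).
\end{equation}

\subsection{Reduced Parameters}

In a linkage class with smallest coordinate $z_0$, let $d_t$ be the number of its coordinates equal to $z_0+t/2$. The parity of $t$ determines their kind. We call $(\lambda,\nu)$ \emph{reduced} if no class has an index $i\ge1$ with
\begin{equation}\label{eq:valley}
d_{i-1}\ge d_i<d_{i+1}.
\end{equation}
In that case each sequence $(d_t)$ is unimodal, and the $k$-th chain of the class is the interval $\{t:d_t\ge k\}$. Consecutive members of a chain then differ by $\frac12$, and the non-zero $r_k$ are the non-zero numbers $\ell_{X,k}$ of (A3). Each block of $\lambda^\natural$ or $\nu^\natural$ is the infinitesimal character of a one-dimensional representation.

\begin{lemma}\label{lem:base}
If $(\lambda,\nu)$ is reduced, then \eqref{eq:goal} and parts {\rm(2)} and {\rm(3)} of Theorem~\ref{thm:van} hold.
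\end{lemma}

\begin{proof}
We construct an operator between degenerate principal series from a product of powers of minors. Such kernels are used for minimal parabolic subgroups in \cite{DF}.

Give each chain a type $\lambda\nu$, $\lambda\lambda$, $\nu\nu$ or $\nu\lambda$, recording the kinds of its smallest and largest members. Since $\sum(r_k-s_k)=1$, there is one more chain of type $\lambda\lambda$ than of type $\nu\nu$. For this construction only, renumber the chains: first those of type $\lambda\nu$, then the types $\lambda\lambda,\nu\nu,\dots,\lambda\lambda$ alternately, and last those of type $\nu\lambda$. Put
\[
R_k=r_1+\dots+r_k,\qquad S_k=s_1+\dots+s_k,\qquad\varepsilon_k=R_k-S_k\in\{0,1\}.
\]

Let $P\subset G=GL(n,\F)$ be block lower triangular with block sizes $r_k$, and $P'\subset G'=GL(n-1,\F)$ block upper triangular with block sizes $s_k$. Empty blocks are allowed. Let $D_k(g)$ be the minor of $g\in G$ on the rows $1,\dots,R_k$ and the columns $1,\dots,S_k$, with column $n$ added if $\varepsilon_k=1$. Using the normalized absolute value of $\F$, put $\mathcal K_\sigma=\prod_k|D_k|^{\sigma_k}$. Then
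\begin{equation}\label{eq:kernel}
\mathcal K_\sigma(pgp')=\prod_k|\det p_k\det p'_k|^{\tau_k}\,\mathcal K_\sigma(g),\qquad\tau_k=\sigma_k+\dots+\sigma_l,
\end{equation}
where $p_k$ and $p'_k$ are the diagonal blocks of $p\in P$ and $p'\in P'$. For any $\sigma\in\C^l$, the family $\mathcal K_{\sigma+(s,\dots,s)}$, defined for $\operatorname{Re}s\gg0$, continues meromorphically in $s$ as a distribution \cite{At}. Its leading Laurent coefficient $\mathcal K$ at $s=0$ is non-zero and satisfies \eqref{eq:kernel}. Consequently
\[
(Tf)(g')=\int_{P\backslash G}f(gg')\,\mathcal K(g)\,dg
\]
is a non-zero symmetry breaking operator between the normalized induced representations $\operatorname{Ind}_P^G(\bigotimes|\det|^{\alpha_k})$ and $\operatorname{Ind}_{P'}^{G'}(\bigotimes|\det|^{\alpha'_k})$, where
\[
\alpha_k=\tfrac12(R_{k-1}+R_k-n)-\tau_k,\qquad\alpha'_k=\tfrac12(S_{k-1}+S_k-n+1)-\tau_k.
\]
The difference $\alpha_k-\alpha'_k=\frac12(\varepsilon_{k-1}+\varepsilon_k-1)$ is $-\frac12$ for type $\lambda\nu$, is $\frac12$ for type $\nu\lambda$, and is $0$ otherwise. When $C_k$ contains both kinds, this is the mean of its $\lambda$-coordinates minus the mean of its $\nu$-coordinates. So we can choose the $\tau_k$ to make the infinitesimal characters equal to $\lambda$ and $\nu$. By left exactness of $\Hom$, some composition factors $\Pi$ and $\pi$ have $[\Pi:\pi]\ne0$. This multiplicity is one by \cite{SZ}.

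Both $\Pi$ and $L(\lambda^\natural)$ are subquotients of modules induced from a character of a parabolic with block sizes $r_k$, up to order. The varieties of their annihilators thus lie in the closure of the corresponding Richardson orbit, which is the orbit described in (3). By (A3), its dimension equals $\dim\V(I_{\max}(\lambda))$. Now (A2) gives
\[
\Ann\Pi=I(\lambda,\nu)=I_{\max}(\lambda),
\]
and (3) follows. The proper ideal $\hat I$ contains $\Ann\Pi$, so it is the same ideal. The argument for $\pi$ and $\hat J$ is identical.
\end{proof}

\subsection{Crossing the Fences}

Suppose that $(\lambda,\nu)$ is not reduced. Choose a class in which \eqref{eq:valley} occurs, and take $i$ minimal. Put
\[
c=z_0+\tfrac{i+1}2,\qquad j=d_i,\qquad h=d_{i+1}-d_i>0.
\]
We assume that the coordinates equal to $c$ in this class belong to $\lambda$. The other case is obtained by exchanging the roles of the two groups in all that follows. Let $\mu$ arise from $\lambda$ by lowering $h$ entries from $c$ to $c-1$, and let $\mu^\natural$ be formed from $(\mu,\nu)$.

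\begin{lemma}\label{lem:comb}
Exactly $j$ blocks of $\lambda^\natural$ contain both $c$ and $c-1$. The $h$ blocks that contain $c$ but not $c-1$ come after all blocks that contain $c-1$ but not $c$. Lowering $c$ in these $h$ blocks gives $\mu^\natural$. The numbers $r_k$, $s_k$ and the weight $\nu^\natural$ are the same for $(\lambda,\nu)$ and $(\mu,\nu)$.
\end{lemma}

\begin{proof}
By minimality of $i$, the sequence $d_0,\dots,d_i$ is unimodal. For $k\le j$, the set $\{t\le i+1:d_t\ge k\}$ is therefore an interval containing $i-1$, $i$ and $i+1$. It is the same interval for $(\mu,\nu)$. By induction on $k$, the $k$-th chain of the class begins with this interval, and the first $j$ chains coincide for the two parameters.

Once they are removed, no coordinate of $\nu$ in the class lies between $c-1$ and $c$. The remaining entries $c-1$ and $c$ then belong to a single run. Later chains take them one at a time, the entries $c-1$ first. Lowering the $h$ remaining entries $c$ does not change the sequence of kinds, and so does not otherwise affect the construction.
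\end{proof}

Let $E$ and $F$ be the functors $\Theta$ that move one entry from $c$ to $c-1$ and from $c-1$ to $c$, respectively. In each of the $h$ steps from $\lambda$ to $\mu$, the value $c$ occurs more than $j$ times. In each of the $h$ steps back, the value $c-1$ occurs at least $d_{i-1}+1>j$ times. As $\nu$ has $j$ entries equal to $c-\frac12$, Theorem~\ref{thm:formula} applies with $k>0$ at every step. Thus, for $\Pi$ and $\Pi_1$ with generalized infinitesimal characters $\lambda$ and $\mu$,
\begin{align}
H(\Pi,\pi)\ne0&\ \Longrightarrow\ H(E^h\Pi,\pi)\ne0,\label{eq:down}\\
H(\Pi_1,\pi)\ne0&\ \Longrightarrow\ H(F^h\Pi_1,\pi)\ne0.\label{eq:up}
\end{align}

\begin{lemma}\label{lem:crystal}
Up to isomorphism, $L(\lambda^\natural)$ is the unique composition factor of $F^hL(\mu^\natural)$ that is not killed by $E^h$. Moreover, $L(\mu^\natural)$ occurs in $E^hL(\lambda^\natural)$.
\end{lemma}

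\begin{proof}
On category $\mathcal O$, the exact biadjoint functors $E$ and $F$ form an $\mathfrak{sl}_2$-categorification \cite[\S7.4]{CR}. In particular they induce an $\mathfrak{sl}_2$-action on the Grothendieck group, for which the simple modules are weight vectors. For a simple module $S$, \cite[Prop.~5.20]{CR} gives two facts. If $F^hS\ne0$, its socle and head are sums of copies of one and the same simple module. If $E^hS\ne0=E^{h+1}S$, then $E^hS$ is a direct sum of copies of one simple module.

Let $\Delta(\beta)$ be the generalized Verma module of highest weight $\beta-\rho$ for the block sizes $r_k$. Then $E\Delta(\beta)$ is filtered by the $\Delta(\gamma)$, where $\gamma$ arises by lowering $c$ in one block not containing $c-1$. The analogous rule holds for $F$. By Lemma~\ref{lem:comb},
\[
[E^h\Delta(\lambda^\natural)]=h!\,[\Delta(\mu^\natural)],\qquad E\Delta(\mu^\natural)=0.
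\]
Put $L_1=L(\mu^\natural)$. We see that some composition factor $S$ of $\Delta(\lambda^\natural)$ satisfies
\begin{equation}\label{eq:S}
E^{h+1}S=0,\qquad L_1\text{ occurs in }E^hS.
\end{equation}
Any simple $S$ with \eqref{eq:S} has $\Hom(S,F^hL_1)=\Hom(E^hS,L_1)\ne0$. It is therefore the simple module $L(\beta)$ in the socle and head of $F^hL_1$. Since $EL_1=0$, the $\mathfrak{sl}_2$-relations give $E^{h+1}F^hL_1=0$ and $[E^hF^hL_1]\in\Z[L_1]$. So every composition factor of $F^hL_1$ not killed by $E^h$ satisfies \eqref{eq:S}, and equals $L(\beta)$.

It remains to identify $\beta$. As $L(\beta)$ occurs in $\Delta(\lambda^\natural)$, we have $\beta\preceq\lambda^\natural$ in the order defined by the positive roots. As it is a quotient of $F^h\Delta(\mu^\natural)$, the weight $\beta$ arises from $\mu^\natural$ by raising $c-1$ in $h$ blocks not containing $c$. By Lemma~\ref{lem:comb}, choosing the last $h$ such blocks gives $\lambda^\natural$. Hence $\beta\succeq\lambda^\natural$, and $\beta=\lambda^\natural$.
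\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
We prove \eqref{eq:goal}, (2) and (3) by induction on the sum of $\sum_t t\,d_t$ over all classes. Lemma~\ref{lem:base} settles reduced parameters. Otherwise the assertions hold for $(\mu,\nu)$ as above. Lemmas~\ref{lem:comb} and~\ref{lem:crystal}, with (A1), give
\[
J(\lambda,\nu)=J(\mu,\nu),\qquad\V(I(\lambda,\nu))=\V(I(\mu,\nu)).
\]
This proves (3).

Let $\F=\R$, and let $(\Pi_1,\pi)$ be as in (2) for $(\mu,\nu)$. By \eqref{eq:up}, some composition factor $\Pi$ of $F^h\Pi_1$ has $[\Pi:\pi]\ne0$, and then $[\Pi:\pi]=1$ by \cite{SZ}. By (A1), the prime ideal $\Ann\Pi$ contains $\Ann F^hL(\mu^\natural)$. Hence it contains $\Ann S$ for some composition factor $S$ of $F^hL(\mu^\natural)$. We have $E^h\Pi\ne0$ by \eqref{eq:down}, so $E^hS\ne0$ by (A1). Lemma~\ref{lem:crystal} gives $S=L(\lambda^\natural)$. With Lemma~\ref{lem:hat} we obtain
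\begin{equation}\label{eq:sandwich}
I(\lambda,\nu)\subset\Ann\Pi\subset\hat I,\qquad J(\lambda,\nu)=\Ann\pi\subset\hat J.
\end{equation}

Now take $M$ and $N$ from Lemma~\ref{lem:hat}. By \eqref{eq:down}, $\Hom_{\g'}(E^hM,N)\ne0$. Part (1) for $(\mu,\nu)$ yields $\hat J\subset J(\mu,\nu)$ and $\Ann E^hM\subset I(\mu,\nu)$. Therefore
\[
\V(\hat I)\supset\V(\Ann E^hM)\supset\V(I(\mu,\nu))=\V(I(\lambda,\nu)).
\]
By (A2), $\hat I=I(\lambda,\nu)$. All inclusions in \eqref{eq:sandwich} are thus equalities. This proves \eqref{eq:goal}, and (2) for $\F=\R$.

For $\F=\C$, carry out the passage from $\Pi_1$ to $\Pi$ twice, once for each copy of $\g$. A passage for one copy can only enlarge the annihilator in the other copy. That annihilator already equals the bound in (1), so it does not change.
\end{proof}

\section{Branching of Spherical Representations for $GL(n,\C)\downarrow GL(n-1,\C)$}\label{sec:sph}

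For $\lambda\in\C^n$, let $\Pi^{\mathrm{sph}}_\lambda$ be the irreducible subquotient with a non-zero $U(n)$-fixed vector in the normalized principal series attached to the character $\prod(z_i\bar z_i)^{\lambda_i}$. Every irreducible spherical representation of $GL(n,\C)$ has this form. Define $\pi^{\mathrm{sph}}_\nu$ similarly.

\begin{theorem}\label{thm:sph}
Let $(\lambda,\nu)\in\C^n\times\C^{n-1}$. Then $[\Pi^{\mathrm{sph}}_\lambda:\pi^{\mathrm{sph}}_\nu]=1$ if the following condition holds, and the multiplicity is zero otherwise.
\begin{enumerate}
\item[$(*)$] In each linkage class and for each $k\ge1$, the values occurring at least $k$ times in $\lambda$ and the values occurring at least $k$ times in $\nu$, listed together in increasing order, alternate in kind.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $(*)$ holds if and only if $I(\lambda,\nu)$ and $J(\lambda,\nu)$ are both maximal. A chain contains each value at most once. So, within a class, the partition $(r_k)$ is dominated by the partition $(\ell_{X,k})$. Equality holds exactly when, for every $k$, the $\lambda$-part of the $k$-th chain consists of the values of multiplicity at least $k$. The sum of squares is strictly increasing for the dominance order. By Theorem~\ref{thm:van}(3), (A2) and (A3), equality in all classes is therefore equivalent to $I(\lambda,\nu)=I_{\max}(\lambda)$. The same applies to $\nu$. Finally, by Definition~\ref{def:chain}, the $k$-th chain of a class consists of all its values of multiplicity at least $k$, for every $k$, if and only if these values alternate for every $k$.

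Viewed as a Harish-Chandra bimodule, $\Pi^{\mathrm{sph}}_\lambda$ is a simple quotient of $U$. Hence its annihilator in each copy of $U$ is $I_{\max}(\lambda)$, and similarly for $\pi^{\mathrm{sph}}_\nu$. Theorem~\ref{thm:van}(1) now shows that $(*)$ is necessary.

For the converse we use that an irreducible representation of $GL(n,\C)$ is determined by its two annihilators. Indeed, these correspond to the two Robinson--Schensted tableaux of its parameter in each class modulo $\Z$; see \cite{Jo} and \cite[Kap.~5--7]{Ja}. Under $(*)$, the pair given by Theorem~\ref{thm:van}(2) has maximal annihilators in both copies. It is therefore $(\Pi^{\mathrm{sph}}_\lambda,\pi^{\mathrm{sph}}_\nu)$.
\end{proof}

\section{Remarks and Examples}\label{sec:ex}

\subsection{No Fence Can Be Removed}

\begin{corollary}
Let $\lambda,\mu\in\C^n$ and $\nu,\kappa\in\C^{n-1}$ be strictly decreasing, with $\mu-\lambda\in\Z^n$, $\kappa-\nu\in\Z^{n-1}$, and all coordinates of $(\lambda,\nu)$ linked. Suppose that the interleaving patterns of $(\lambda,\nu)$ and $(\mu,\kappa)$ differ by the exchange of two adjacent coordinates of different kinds. Then some $\Pi\in\Irr(GL(n,\R))$ and $\pi\in\Irr(GL(n-1,\R))$ with infinitesimal characters $\lambda$ and $\nu$ satisfy
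\[
[\Pi:\pi]\ne[\phi_\lambda^\mu\Pi:\phi_\nu^\kappa\pi].
\]
\end{corollary}

\begin{proof}
Consider a neighbor of the exchanged pair. It and the member of the pair of its own kind are separated by a coordinate of the other kind in exactly one of the two patterns. The translations are equivalences, so we may assume that this is the pattern of $(\lambda,\nu)$. Say the two coordinates are $\lambda_i>\lambda_{i+1}$; the case of $\nu$ is the same. Take $(\Pi,\pi)$ from Theorem~\ref{thm:van}(2), so that $[\Pi:\pi]=1$.

As $\lambda_i$ is the smallest element of its run, it lies in $C_1$, and it precedes $\lambda_{i+1}$ in $\lambda^\natural$. Translation to the wall on which these two entries coincide therefore kills $L(\lambda^\natural)$ \cite[\S7.9]{Hu}. By (A1) it kills $\Pi$, and hence $\phi_\lambda^\mu\Pi$. From $(\mu,\kappa)$ this wall can be reached subject to \eqref{eq:order}. Theorem~\ref{thm:stable} gives $[\phi_\lambda^\mu\Pi:\phi_\nu^\kappa\pi]=0$.
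\end{proof}

\subsection{Examples}

\begin{example}[Weyl's law]
If $\Pi$ is finite-dimensional and $[\Pi:\pi]\ne0$, Theorem~\ref{thm:van} forces $\sum r_k^2=n^2$. A single chain then contains all the $\lambda_i$. This is the interlacing condition $\lambda_1>\nu_1>\dots>\nu_{n-1}>\lambda_n$.
\end{example}

\begin{example}[Beyond the $\tau$-invariant]
Let $\lambda=(3,2,1,0)$ and $\nu=(\frac32,-\frac12,-\frac32)$. The chains are
\[
C_1=\{-\tfrac32,0,\tfrac32,2\},\qquad C_2=\{-\tfrac12,1\},\qquad C_3=\{3\}.
\]
Thus $\lambda^\natural=(2,0,1,3)$, and $H(\Pi,\pi)\ne0$ requires $\dim\V(\Ann\Pi)\ge10$. The criterion of \cite[Thm.~2.9]{KS} excludes only those $\Pi$ whose $\tau$-invariant contains $e_1-e_2$ or $e_3-e_4$.

Induce to $GL(4,\R)$ a finite-dimensional representation of $GL(2,\R)\times GL(2,\R)$ with infinitesimal character $(3,1;2,0)$. Its translate to $(2,2,1,1)$ is non-zero. So some composition factor $\Pi$ has neither of these roots in its $\tau$-invariant. Yet $\dim\V(\Ann\Pi)\le8$. Hence $\Ext^q(\Pi,\pi)=0$ for all $q\ge0$ and all $\pi$ with infinitesimal character $\nu$.
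\end{example}

\subsection{Remaining Questions}

Theorem~\ref{thm:van} gives the best upper bound for the annihilators. It does not decide the multiplicity of every irreducible pair within that bound, which would be the archimedean counterpart of Chan's $p$-adic branching law \cite{Ch}. We have shown that the bound is attained for $GL(n,\R)$ and $GL(n,\C)$, but not for an individual group $U(p,q)$. Lemma~\ref{lem:hat} holds with the same proof for special orthogonal pairs, but we have not identified $\hat I$ and $\hat J$ in that case.

\end{document}
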